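\documentclass[11pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\Bin}{\mathop{\rm Bin}\nolimits}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Recovering the history of the partial duplication graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much of the history of a partial duplication graph can be read from a single unlabelled snapshot, and find three sharp thresholds in the duplication parameter $p$. Parents and birth times can be recovered for the ends of almost all edges if and only if $p\geq e^{-1}$, for almost all vertices of the connected component if and only if $pe^p\geq 1$, and, with positive probability, for all but finitely many of its vertices if and only if $pe^{p/e}\geq 1$. The first of these is also the threshold for reconstructing an ancestral network from the distant past.

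In each case recovery is achieved by the same explicit rule, which uses only degrees and numbers of common neighbours. For every $p$, the expected number of wrong parents given by this rule grows with the smallest possible exponent, which we determine. The proofs combine concentration estimates for Yule processes with an analysis of the vertices of low degree.
\end{abstract}

\section{Introduction}

In the partial duplication model a graph grows one vertex at a time. Each new vertex picks a parent uniformly at random, and copies each of the parent's edges independently with probability $p$. The model was proposed for gene expression networks by Bhan, Galas and Dewey \cite{bhan}, and was taken up for protein interaction networks by Chung, Lu, Dewey and Galas \cite{chung} and by Ispolatov, Krapivsky and Yuryev \cite{iky}. From a connected initial graph it produces one connected component together with some isolated vertices.

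Most rigorous work concerns degrees and subgraph counts. Hermann and Pfaffelhuber \cite{hp} proved that the proportion of isolated vertices tends to one exactly when $p\leq p_c$, where $p_ce^{p_c}=1$. For $p<e^{-1}$, Jordan \cite{jordan} proved that the degree distribution of the connected component converges, and Jacquet, Turowski and Szpankowski \cite{jts} showed that the limit has an exact power law tail. Barbour and Lo \cite{bl} found log-normal behaviour of the degrees for $p>p_c$. Dey, Maitra, Manthripragada and Terlov \cite{dey} recently obtained degree distributions and local limits for the variant in which a vertex may also be joined to its parent.

These results describe the graph which the mechanism produces. One of the main uses of duplication models in biology goes in the other direction. Only the present network can be observed, and one would like to know which protein was copied from which, when this happened, and what the network of an ancestral species looked like. Navlakha and Kingsford \cite{nk} call this \emph{network archaeology}. Several algorithms have been proposed for it, but we know of no earlier theorem saying when any of them, or any other method, recovers the history of a partial duplication graph.

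In this paper we determine when recovery is possible. We give a simple rule which guesses the parent and the birth time of each vertex from the unlabelled graph, and show that it passes through three thresholds,
$$e^{-1}\approx 0.368,\qquad p_c\approx 0.567,\qquad p_e\approx 0.757,$$
where $p_ee^{p_e/e}=1$. From the first onwards it is right about the ends of almost all edges, and from the second about almost all vertices of the component. From the third onwards it has a positive probability of making only finitely many mistakes. Below each threshold no rule whatever can do the same. The guarantees hold for the first $m$ vertices however much later the graph is observed. We note that the values of $p$ fitted to protein interaction data in \cite{iky}, which are close to $0.4$, lie between the first two thresholds.

The three values have a common heuristic explanation. The history of a vertex turns out to be recoverable when its parent had a large degree at the time of copying. In a graph with $n$ vertices, a vertex which is $\gamma\log n$ generations from the initial graph should have degree about $n^{p+\gamma\log p}$. For an end of a typical edge $\gamma=p$, for a typical vertex $\gamma=1$, and for the deepest vertex $\gamma=e$. The exponent vanishes at $e^{-1}$, $p_c$ and $p_e$ respectively.

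\subsection{Other work on reconstruction}

The algorithm of \cite{nk} is a greedy likelihood method for a related duplication model. Like ours, it compares the neighbourhoods of pairs of vertices; it is assessed by experiment. Li, Choi, Wu and Zhang \cite{lcwz} treat the case where the duplication forest is supplied along with the network. Turowski, Sreedharan and Szpankowski \cite{tss} estimate the arrival order in a duplication model by importance sampling and linear programming. They point out that vertices with the same neighbours cannot be put in order, and this obstruction is the source of our lower bounds. Young et al.\ \cite{young} found a transition in the recoverability of history in a generalised preferential attachment model.

The mathematical theory is most developed for trees. Bubeck, Devroye and Lugosi \cite{bdl} showed how to find the root, and arrival times are studied by Briend, Giraud, Lugosi and Sulem \cite{bgls} and by B\"aumler, Briend and Jorritsma \cite{bbj}. Root finding in some graphs with cycles is treated in \cite{bcl,bs}. In uniform and preferential attachment trees a positive proportion of the vertices are interchangeable leaves, so most birth times cannot be estimated with a relative error tending to zero. We will see that the partial duplication graph behaves in this way precisely when $p<p_c$.

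\section{Definitions and results}

Fix $p\in(0,1)$, and write $\ell=\log(1/p)$. Let $G_{n_0}$, the \emph{seed}, be a connected graph on $\{1,\ldots,n_0\}$ with $n_0\geq2$. For $v>n_0$ we obtain $G_v$ from $G_{v-1}$ by choosing a uniform vertex $\pi(v)$, the \emph{parent} of $v$, and joining $v$ to each neighbour of $\pi(v)$ independently with probability $p$. The label of a vertex is thus its birth time. We write $d_n(x)$ for the degree of $x$ in $G_n$ and $d_n(x,y)$ for the number of common neighbours of $x$ and $y$, dropping $n$ when the time is clear. We put
$$\Delta_v=d_{v-1}(\pi(v)).$$
For a graph $G$, let $E(G)$ be its set of edges and $V^+(G)$ its set of non-isolated vertices. A vertex is isolated either always or never, and $V^+(G_n)$ is the connected component. As isolated vertices cannot be told apart, we only try to recover the history of $V^+(G_n)$.

The observer is shown $G_n$ with its vertices renamed by an independent uniform permutation. A \emph{rule} takes this graph and returns guesses for the parent and the label of each vertex. It may be randomised, and may depend on $p$, on the seed and on the parameter $m$ below. For $m\leq n$, let $W_{m,n}$ be the number of non-seed vertices in $V^+(G_m)$ for which the rule gives a wrong parent. Let $W'_{m,n}$ be the number for which the label is wrong by a factor of more than $2$.

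The \emph{similarity rule} guesses that the parent and the label of $v$ are
\begin{equation}\label{rule}
\hat\pi_n(v)=\mathop{\rm arg\,max}_{w:\ d_n(w)>d_n(v)}\frac{d_n(v,w)^2}{d_n(w)},\qquad
\hat v_n=n\left(\frac{d_n(v,\hat\pi_n(v))}{d_n(v)}\right)^{1/(p(1-p))}.
\end{equation}
Ties and undefined cases are settled arbitrarily. The second formula reflects the fact that $v$ is born sharing all its neighbours with its parent, after which its degree grows like $n^p$ and the number of shared neighbours like $n^{p^2}$. The rule needs $O(n^3)$ operations. We call $v$ \emph{$\eps$-correct} at time $n$ if $\hat\pi_n(v)=\pi(v)$ and $|\log(\hat v_n/v)|\leq\eps$.

We write $X_m\gtrsim Y_m$ if for every $\eta>0$ there is $\delta>0$ such that $\liminf_m\pr(X_m\geq\delta Y_m)\geq1-\eta$. In the following theorems $m\to\infty$, and $n=n(m)\geq m$ is arbitrary.

\begin{thm}\label{main} Let $\eps>0$.
\begin{enumerate}
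\item If $p\geq e^{-1}$, the proportion of edges of $G_m$ whose ends are both $\eps$-correct at time $n$ tends to $1$ in probability. If $p<e^{-1}$, every rule has $W_{m,n}\gtrsim|E(G_m)|$ and $W'_{m,n}\gtrsim|E(G_m)|$.
\item If $p\geq p_c$, the proportion of vertices of $V^+(G_m)$ which are $\eps$-correct at time $n$ tends to $1$ in probability. If $p<p_c$, every rule has $W_{m,n}\gtrsim|V^+(G_m)|$ and $W'_{m,n}\gtrsim|V^+(G_m)|$.
\item If $p\geq p_e$, then with positive probability all but finitely many non-isolated vertices are $\eps$-correct at all times from their birth onwards. This probability is $1$ if $p$ is sufficiently close to $1$. If $p<p_e$, every rule has $W_{m,n}\to\infty$ in probability.
\end{enumerate}
\end{thm}

Our second result gives the optimal error exponent for all $p$. Let $\kappa(\theta)=p\theta+p^\theta$ and
$$\rho=\min_{-1\leq\theta\leq1}\kappa(\theta)=\begin{cases}2p&\text{if }p\leq e^{-1},\\ (p/\ell)(1+\log(\ell/p))&\text{if }p>e^{-1}\text{ and }p^2<\ell,\\ p^{-1}-p&\text{if }p^2\geq\ell.\end{cases}$$
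The last case begins at $p\approx0.653$, and $\rho>0$ throughout.

\begin{thm}\label{rate} The similarity rule has $\E W_{m,n}=O(m^\rho\log m)$, and every rule has $\E W_{m,n}\geq m^{\rho-o(1)}$.\end{thm}

Comparing this with Theorem \ref{main}(c), we see that for $p$ near $1$ the mean number of errors is governed by rare histories. Our third result concerns rules which return a set $\hat E$ of edges of the observed graph as a guess at the ancestral network $G_m$.

\begin{thm}\label{ancestor} If $p\geq e^{-1}$, there is a polynomial time rule for which $|\hat E\,\triangle\,E(G_m)|/|E(G_m)|\to0$ in probability. If $p<e^{-1}$ and $n/m\to\infty$, every rule has $|\hat E\,\triangle\,E(G_m)|\gtrsim|E(G_m)|$.\end{thm}

We do not determine the best possible precision for an individual birth time, or the exact range of $p$ for which the probability in Theorem \ref{main}(c) is $1$.

Section \ref{track} counts vertices of low degree. Section \ref{ident} shows that the similarity rule succeeds for $v$ when $\Delta_v$ is large, and Section \ref{twins} develops the lower bounds. Section \ref{almost} combines these to prove everything except Theorem \ref{main}(c), which is proved in Section \ref{finite}. Constants $c,C>0$ may depend on $p$, the seed and other fixed parameters, and may change from line to line.

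We will work with the continuous time version $(\Gamma_t)_{t\geq0}$ used in \cite{jordan}, in which each vertex is duplicated at the points of its own Poisson clock of rate $1$. Let $N_t$ be the number of vertices and $\tau_v$ the time at which $v$ appears, so that $\Gamma_t=G_{N_t}$. The sequences $(G_n)$ and $(\tau_v)$ are independent, and $\tau_v-\log v$ converges almost surely. If $x\neq y$ are present at a stopping time, then from that time on $N_t$, $d(x)$ and $d(x,y)$ are Yule processes of rates $1$, $p$ and $p^2$ respectively.

The \emph{family} of a vertex $x$ of $\Gamma_s$ consists of $x$, its children born after time $s$, and their descendants. Let $\Gamma^*$ be the process started from a single edge. If $xz$ is an edge of $\Gamma_s$, the families of $x$ and $z$ induce a copy of $\Gamma^*$, and vertex-disjoint edges give independent copies. If $x$ is a \emph{leaf}, meaning that it has degree $1$, then its family has no neighbours outside this copy. Finally, we quote from \cite[Theorem 2.9]{hp} and \cite[Section 5]{jordan} that
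\begin{equation}\label{edges}
m^{-2p}|E(G_m)|\ \text{ converges almost surely to a limit in }(0,\infty).
\end{equation}

\section{Vertex tracking and vertices of low degree}\label{track}

Following \cite{jordan}, we track a vertex by moving to the new child whenever the current vertex is duplicated. The degree $D_t$ of the tracked vertex is a Yule process of rate $p$ in which, at each point of a Poisson process $\Pi$ of rate $1$, every individual is kept independently with probability $p$. Write $\pr_j$ for its law started from $j$. The drift of $\sum_xf(d(x))$ is $\sum_x\cL f(d(x))$, where
$$\cL f(j)=pj\,(f(j+1)-f(j))+\E f(\Bin(j,p)).$$
This is the generator of $D$ plus the identity. Hence, for $f\geq0$, the sum of $f(d(y))$ over the family of a vertex of degree $j$ has expectation $e^t\E_jf(D_t)$ after a time $t$. In particular
$$g(t)=e^t\pr_1(D_t=1)\qquad\text{and}\qquad h(t)=e^t\pr_1(D_t\geq1)$$
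are the expected numbers of leaves and of non-isolated vertices in the family of a leaf.

Given $\Pi$, the process started from $j$ is a sum of $j$ independent copies of the process started from $1$. With $S_t=pt-\ell\,\Pi_t$, the latter has the classical distribution (see \cite{bp})
\begin{equation}\label{geom}
\pr_1(D_t=k\mid\Pi)=e^{S_t}R_t^2(1-R_t)^{k-1}\quad(k\geq1),\qquad \frac1{R_t}=1+p\int_0^te^{S_t-S_r}\,dr.
\end{equation}
Indeed, the mean of $D_t$ is $e^{S_t}$, and its law conditional on being positive stays geometric. The mean $\mu$ of this geometric law grows at rate $p\mu$ between the points of $\Pi$, and jumps to $1+p(\mu-1)$ at each of them. In particular,
\begin{equation}\label{surv}
\pr_1(D_t\geq1\mid\Pi)=e^{S_t}R_t=\Big(e^{-S_t}+p\int_0^te^{-S_r}\,dr\Big)^{-1}.
\end{equation}

Let $\Q^\theta$ denote probability and expectation when $\Pi$ has rate $p^\theta$. Then $\E[e^{\theta S_t}Z]=e^{(\kappa(\theta)-1)t}\Q^\theta[Z]$ for any $Z\geq0$ determined by $\Pi$ up to time $t$, and $\Q^\theta[S_t]=\kappa'(\theta)t$. Note that $\kappa'(1)=p(1-\ell)$ changes sign at $p=e^{-1}$, and $\kappa'(0)=p-\ell$ at $p=p_c$. By time reversal, under each $\Q^\theta$ the variable $1/R_t$ has the law of
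$$B_t=1+p\int_0^te^{S_r}\,dr.$$
As $S$ only jumps downwards, $B_t\geq\exp(\max_{r\leq t}S_r)$. We also have
\begin{equation}\label{gh}
g(t)=e^{2pt}\Q^1[B_t^{-2}],\qquad h(t)=e^{2pt}\Q^1[B_t^{-1}].
\end{equation}

The three regimes in the next lemma are familiar from branching processes in random environment; see \cite{gkv,bb,hp2}. We give direct proofs of what we need.

\begin{lem}\label{growth}
\begin{enumerate}
\item We have $g(t)\leq e^{\rho t}$, and $g(t)=e^{(\rho+o(1))t}$ as $t\to\infty$.
\item For $\rho'<\rho$ and $0\leq s\leq t$, we have $e^{-s}h(t)\leq h(t-s)\leq Ce^{-\rho's}h(t)$.
\item If $p<e^{-1}$ then $g(t)\geq ce^{2pt}$. If $p>p_c$ then $h(t)\geq ce^t$.
\end{enumerate}
\end{lem}
\begin{proof}
Both $R_t$ and $e^{S_t}R_t$ are at most $1$, so $e^{S_t}R_t^2\leq e^{-|S_t|}\leq e^{\theta S_t}$ for $|\theta|\leq1$. This gives the upper bound in (a). For the lower bound let $\theta$ attain the minimum defining $\rho$, and put $\mu=\kappa'(\theta)$. Then $g(t)=e^{\rho t}\Q^\theta[e^{(1-\theta)S_t}R_t^2]$. By the law of large numbers, $\Q^\theta$-almost surely
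$$\log\big(e^{(1-\theta)S_t}R_t^2\big)=\big((1-\theta)\mu-2\max(\mu,0)\big)t+o(t).$$
The coefficient of $t$ is zero, because $\mu<0$ forces $\theta=1$ and $\mu>0$ forces $\theta=-1$. This proves (a).

The first inequality in (b) holds since $\pr_1(D_t\geq1)$ is decreasing. For the second, the Markov property and monotonicity in the starting point give $h(t)\geq h(s)h(t-s)$, and $h(s)\geq ce^{\rho's}$ by (a).

If $p<e^{-1}$ then $B_\infty<\infty$ almost surely under $\Q^1$, and we use \eqref{gh}. If $p>p_c$ then the bracket in \eqref{surv} is almost surely bounded in $t$. This proves (c).
\end{proof}

We now show that, on average, leaves make up a positive proportion of the component throughout the range $p<p_c$.

\begin{prop}\label{leaves} If $p<p_c$ then $h(t)\leq Cg(t)$.\end{prop}
\begin{proof}
We work under $\Q=\Q^1$, and compare a path with one which has an extra jump near its start. Since $p<\ell$, we can choose $\eta>0$ and $y>\ell$ with
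$$\gamma:=\frac y{y-\ell}\cdot\frac{p+\eta}\ell<1.$$
Let $\sigma(y)$ be the first time at which $S_r+\eta r=y$. If there are $k$ jumps before this time, it equals $t_k=(y+k\ell)/(p+\eta)$. The ballot theorem \cite{takacs}, applied at the levels $y$ and $y-\ell$, gives
\begin{align*}
\Q(\sigma(y)=t_k)&=\frac y{y+k\ell}\,\Q(\Pi_{t_k}=k),\\
\Q(\sigma(y-\ell)=t_k)&=\frac{y-\ell}{y+k\ell}\,\Q(\Pi_{t_k}=k+1).
\end{align*}
The ratio of the two Poisson probabilities is $(k+1)/(pt_k)$, and $k+1\leq(p+\eta)t_k/\ell$. Hence
\begin{equation}\label{ballot}
\Q(\sigma(y)=t_k)\leq(\gamma/p)\,\Q(\sigma(y-\ell)=t_k).
\end{equation}

For $r\leq\sigma(y)$ we have $B_r\leq b:=1+pe^y/\eta$. For $t_k\leq t$ put
$$\zeta_k=pe^{y-\eta t_k}\int_{t_k}^te^{S_r-S_{t_k}}\,dr,$$
which is independent of the path up to $t_k$. If $\sigma(y)=t_k$ then $1+\zeta_k\leq B_t\leq b+\zeta_k$, while if $\sigma(y-\ell)=t_k$ then $B_t\leq b+p\zeta_k$. Choose $\gamma'\in(\gamma,1)$, and then $b'$ such that $(1+\zeta)^{-1}\leq(\gamma'p/\gamma)(b+p\zeta)^{-1}$ for $\zeta>b'$. If $B_t>b+b'$, then there is a $k$ with $\sigma(y)=t_k\leq t$ and $\zeta_k>b'$. Using \eqref{ballot}, we obtain
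\begin{align*}
\Q[B_t^{-1}]&\leq\Q(B_t\leq b+b')+\gamma'\sum_{k:\,t_k\leq t}\Q(\sigma(y-\ell)=t_k)\,\Q[(b+p\zeta_k)^{-1}]\\
&\leq(b+b')^2\Q[B_t^{-2}]+\gamma'\Q[B_t^{-1}].
\end{align*}
Since $\gamma'<1$, the result follows from \eqref{gh}.
\end{proof}

\begin{lem}\label{low} For $K\geq1$ let $L_t$ be the set of non-seed vertices $v$ with $\tau_v\leq t$ and $1\leq\Delta_v\leq K$. In (b) and (c), let $t\to\infty$ with $\log K=o(\sqrt t)$.
\begin{enumerate}
\item For every $p$, $\E|L_t|\leq CKe^{\rho t}$.
\item If $p\geq p_c$ then $\E|L_t|=o(h(t))$.
\item If $p\geq e^{-1}$, the sum of the degrees in $\Gamma_t$ of the vertices of $L_t$ has expectation $o(e^{2pt})$.
\end{enumerate}
\end{lem}
\begin{proof}
Vertices join $L_t$ at a rate equal to the number of vertices with degree in $[1,K]$. If a sum of non-negative integers lies in $[1,K]$ then so does one of its terms, so
$$\E|L_t|\leq C\int_0^te^s\,\pr_1(1\leq D_s\leq K)\,ds.$$
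By \eqref{geom} the integrand is at most $Kg(s)$, which gives (a).

If $\kappa'(\theta)\geq0$, Donsker's theorem shows that $\max_{r\leq t/2}S_r-\log K\to\infty$ in $\Q^\theta$-probability. Therefore
\begin{equation}\label{small}
\sup_{s\geq t/2}\Q^\theta[\min(1,K/B_s)]\to0.
\end{equation}
By \eqref{geom}, $\pr_1(1\leq D_s\leq K\mid\Pi)\leq e^{S_s}R_s\cdot\min(1,KR_s)$. Adding a point to $\Pi$ decreases the first factor, by \eqref{surv}, and increases the second. The Harris inequality for Poisson processes \cite[Chapter 20]{lp} says that two such bounded functionals are negatively correlated. So, for $0<\rho'<\rho$,
$$\E|L_t|\leq C\int_0^th(s)\,\Q^0[\min(1,K/B_s)]\,ds\leq Ch(t)\int_0^te^{-\rho'(t-s)}\Q^0[\min(1,K/B_s)]\,ds,$$
and (b) follows from \eqref{small}.

A child born at time $s$ to a parent of degree $j$ has expected degree $pje^{p(t-s)}$ at time $t$. By \eqref{geom}, $\E_1[D_s;D_s\leq K\mid\Pi]\leq e^{S_s}\min(1,KR_s)^2$, and starting from $j$ multiplies this bound by at most $j$. The expectation in (c) is thus at most
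$$C\int_0^te^{p(t-s)}e^{2ps}\,\Q^1[\min(1,K/B_s)]\,ds,$$
which is $o(e^{2pt})$ by \eqref{small}.
\end{proof}

\section{Identifying parents and birth times}\label{ident}

\begin{lem}\label{dev} Let $0<\eps\leq1$ and $k\geq j$. Let $Z$ be a Yule process of rate $\alpha$ with $Z_0=j$, and let $X\sim\Bin(j,p)$. Each of the events $\sup_{a\geq0}|e^{-\alpha a}Z_a-j|>\eps k$ and $|X-pj|>\eps k$ has probability at most $2e^{-\eps^2k/4}$.\end{lem}
\begin{proof}
The martingale $e^{-\alpha a}Z_a$ converges in $L^1$ to a Gamma$(j,1)$ variable $\xi$, and $\E e^{\lambda(\xi-j)}\leq e^{j\lambda^2}$ for $|\lambda|\leq1/2$. Apply Doob's inequality with $\lambda=\pm\eps/2$. The bound for $X$ follows from Hoeffding's inequality.
\end{proof}

In this section $\eps>0$ is small in terms of $p$; each smallness condition we use is an inequality which is strict at $\eps=0$. Let $\cG_v$ be the $\sigma$-field of the history up to $\tau_v$, including $\pi(v)$ but not including which edges $v$ copies. For a seed vertex, $\cG_v$ is trivial.

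Fix $v>n_0$, write $u=\pi(v)$ and $\Delta=\Delta_v$, and suppose that $\Delta\geq1$. At time $\tau_v+a$, normalise degrees and common neighbours by setting
$$\bar d(w)=e^{-pa}d(w)/\Delta,\qquad\bar c(w)=e^{-p^2a}d(v,w)/\Delta.$$
We use three conditions.

The first, $\mathrm A_v(\eps)$, is that for all $a\geq0$ each of
$$|\bar d(u)-1|,\qquad|\bar d(v)-p|,\qquad|\bar c(u)-p|,\qquad|e^{-a}N_{\tau_v+a}/v-1|$$
is at most $2\eps$. At time $\tau_v$ we have $d(v)=d(v,u)\sim\Bin(\Delta,p)$, and $v\geq\Delta$. So five applications of Lemma \ref{dev} give
\begin{equation}\label{A}
\pr(\mathrm A_v(\eps)\text{ fails}\mid\cG_v)\leq10e^{-\eps^2\Delta/4}.
\end{equation}
Under $\mathrm A_v(\eps)$, with $n=N_{\tau_v+a}$, we have $n/v=e^a(1+O(\eps))$ and $d_n(v,u)/d_n(v)=e^{-p(1-p)a}(1+O(\eps))$. Thus
\begin{equation}\label{date}
\mathrm A_v(\eps)\text{ and }\hat\pi_n(v)=u\quad\text{imply}\quad|\log(\hat v_n/v)|\leq C\eps,
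\end{equation}
where $C$ depends only on $p$.

The second condition, $\mathrm P_v$, is that no vertex resembles $u$ too closely when $v$ is born:
$$d_{v-1}(u,w)\leq(p+2\eps)\max(\Delta,d_{v-1}(w))\quad\text{for all }w\neq u.$$
To control it, call a triple $(x,y,k)$ with $x<y$ \emph{bad} if more than $(p+\eps)k+n_0$ of the $k$ oldest neighbours that $x$ ever has are adjacent to $y$. At the birth of $y$, the existing neighbours of $x$ are joined to $y$ independently, each with probability at most $p$. Each later vertex which is joined to $x$ is also joined to $y$ with conditional probability at most $p$. The term $n_0$ allows for edges of the seed. By Hoeffding's inequality,
\begin{equation}\label{bad}
\pr((x,y,k)\text{ is bad}\mid\cG_y)\leq e^{-2\eps^2k}.
\end{equation}
If $\eps\Delta\geq n_0$ and $\mathrm P_v$ fails for $w$, then the triple with $\{x,y\}=\{u,w\}$ and $k=\max(\Delta,d_{v-1}(w))$ is bad.

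The third condition, $\mathrm B_{v,w}$, concerns a vertex $w\neq u,v$. It is that, at all times when both $v$ and $w$ exist,
$$\begin{cases}\bar d(w)\leq p^{3/2}&\text{if $w$ is a descendant of $v$,}\\ \bar c(w)^2\leq p^{5/2}\max(p,\bar d(w))&\text{otherwise.}\end{cases}$$
We say that $w$ \emph{misleads} $v$ if $\mathrm B_{v,w}$ fails although one of the following holds:
\begin{itemize}
\item[(i)] $w<v$, and $\mathrm P_v$ holds;
\item[(ii)] $w>v$ is not a descendant of $v$, and at time $\tau_w$ its parent $x$ satisfies $\bar c(x)\leq(p+2\eps)\sqrt{\max(1,\bar d(x))}$;
\item[(iii)] $w$ is a descendant of $v$, and at time $\tau_w$ its parent $x$ satisfies $\bar d(x)\leq p+2\eps$.
\end{itemize}
An isolated vertex never misleads $v$.

\begin{lem}\label{mislead}
\begin{enumerate}
\item If $\mathrm A_v(\eps)$ and $\mathrm P_v$ hold and no vertex misleads $v$, then $\hat\pi_n(v)=\pi(v)$ for all $n\geq v$.
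\item Given $\cG_{\max(v,w)}$, the probability that $w$ misleads $v$ is at most $8e^{-\eps^2k/4}$ for a quantity $k$ with the following properties. If $w<v$, then $k\geq\Delta$ and $k\geq\sqrt{\Delta\,d_{v-1}(w)}$. If $w>v$, then $k\geq\Delta e^{p^2(\tau_w-\tau_v)}$, and also $k\geq\sqrt{\Delta\Delta_w}$ provided that $p\geq1/2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The requirement on the parent $x$ in (ii) or (iii) follows from $\mathrm A_v(\eps)$ if $x\in\{u,v\}$, and from $\mathrm B_{v,x}$ otherwise. By induction on $w$, all the conditions $\mathrm B_{v,w}$ hold. Now $u$ has larger degree than $v$, and every descendant of $v$ has smaller degree than $v$. The rule \eqref{rule} maximises $\bar c(w)^2/\bar d(w)$. For $w=u$ this is at least $(p-2\eps)^2/(1+2\eps)$. Any other candidate $w$ has $\bar d(w)>p-2\eps$, so its value is at most $p^{7/2}/(p-2\eps)$, which is smaller.

(b) In each case we apply Lemma \ref{dev} at most four times, with parameter at least $k$, and show that $\mathrm B_{v,w}$ holds if none of the deviations occurs.

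In case (i), let $M=\max(1,d_{v-1}(w)/\Delta)$ and $k=\Delta\sqrt M$. At time $\tau_v$, $d(v,w)$ has law $\Bin(d_{v-1}(u,w),p)$, and $d_{v-1}(u,w)\leq\Delta\leq k$. The degree of $w$ dominates a Yule process started from $d_{v-1}(w)$. Using the parameter $k$ for common neighbours and $\Delta M$ for the degree, we get at all later times
$$\bar c(w)\leq p\,d_{v-1}(u,w)/\Delta+2\eps\sqrt M,\qquad\bar d(w)\geq d_{v-1}(w)/\Delta-\eps M.$$
If $M=1$, then $\mathrm P_v$ gives $\bar c(w)^2\leq(p^2+4\eps)^2\leq p^{7/2}$. If $M>1$, then $\mathrm P_v$ gives
$$d_{v-1}(u,w)/\Delta\leq\min(1,(p+2\eps)M)\leq\sqrt{(p+2\eps)M},$$
so $\bar c(w)^2\leq(p\sqrt{p+2\eps}+2\eps)^2M\leq p^{5/2}(1-\eps)M\leq p^{5/2}\bar d(w)$.

In case (ii), let $a=\tau_w-\tau_v$, let $M=\max(1,\Delta_we^{-pa}/\Delta)$, and let $k=\Delta e^{p^2a}\sqrt M$. At time $\tau_w$, $d(v,w)$ has law $\Bin(d(v,x),p)$ with $d(v,x)\leq(p+2\eps)k$, and $d(w)$ has law $\Bin(\Delta_w,p)$. Using the parameters $k$ and $\Delta e^{pa}M$ respectively, we get at all later times
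$$\bar c(w)\leq(p^2+4\eps)\sqrt M,\qquad\max(p,\bar d(w))\geq(p-2\eps)M.$$
These imply $\mathrm B_{v,w}$. Moreover $k\geq\sqrt{\Delta\Delta_w}\,e^{(p^2-p/2)a}$, which is at least $\sqrt{\Delta\Delta_w}$ when $p\geq1/2$.

In case (iii), let $k=\Delta e^{p(\tau_w-\tau_v)}$, so that $\Delta_w\leq(p+2\eps)k$. We get $\bar d(w)\leq p^2+4\eps\leq p^{3/2}$ at all later times. As $k$ is at least both $\Delta$ and $\Delta_w$, it has the stated properties.
\end{proof}

\begin{prop}\label{local} There is a constant $C$ such that for each $v>n_0$, outside an event of probability at most $Cv^{-2}$, the following hold for all $n\geq v$.
\begin{enumerate}
\item $d_n(v)\leq C(\Delta_v+\log v)(n/v)^p$.
\item If $\Delta_v\geq C\log v$, then $\hat\pi_n(v)=\pi(v)$ and $d_n(v)\geq\Delta_v(n/v)^p/C$, and both $|\log(\hat v_n/v)|$ and $|d_n(v)/d_n(\pi(v))-p|$ are at most $C\sqrt{(\log v)/\Delta_v}$.
\end{enumerate}
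\end{prop}
\begin{proof}
For (a), apply Lemma \ref{dev} to the degree of $v$ with $\eps=1$ and $k=\Delta_v+8\log v$, and to the number of vertices with $\eps=1/2$ and $k=v$.

For (b), fix a small $\eps$ and take $C$ large. By \eqref{bad}, the probability that $\Delta_v\geq C\log v$ and $\mathrm P_v$ fails is at most $v^2\sum_{k\geq C\log v}e^{-2\eps^2k}=O(v^{-2})$. The mean birth rate at time $\tau_v+a$ is $ve^a$. So, by Lemma \ref{mislead}(b), the expected number of vertices which mislead $v$, given $\cG_v$, is at most
$$8ve^{-\eps^2\Delta/4}+8v\int_0^\infty e^a\exp(-\eps^2\Delta e^{p^2a}/4)\,da\leq16ve^{-\eps^2\Delta/4}=O(v^{-2}).$$
Here we used $e^{p^2a}\geq1+p^2a$ and $p^2\eps^2\Delta\geq8$. Finally, let $\eps'=\sqrt{8(\log v)/\Delta}$, which is at most $\eps$. By \eqref{A}, $\mathrm A_v(\eps')$ fails with probability at most $10v^{-2}$. The conclusions follow from $\mathrm A_v(\eps')$, Lemma \ref{mislead}(a) and \eqref{date}.
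\end{proof}

\section{Twins and the size of the connected component}\label{twins}

A \emph{twin pair} in $\Gamma_t$ is a pair $(x,y)$ of non-seed leaves which have the same neighbour and satisfy $\pi(y)=x$. Each such pair costs every rule half an error on average.

\begin{lem}\label{swap} Let $\sigma$ be a stopping time, and let $(x_i,y_i)$, $1\leq i\leq J$, be disjoint twin pairs in $\Gamma_\sigma$, chosen using the history up to $\sigma$. Condition on this history, suppose that $N_\sigma\leq n$, and apply any rule to $G_n$. Then each of the following stochastically dominates $\Bin(J,1/2)$:
\begin{enumerate}
\item the number of pairs in which a vertex is given a wrong parent;
\item the number of pairs in which a label is wrong by a factor of more than $2$, if $y_i>4x_i$ for all $i$;
\item $|\hat E\,\triangle\,E(G_m)|$, if $x_i\leq m<y_i$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
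The renaming of the vertices of $\Gamma_\sigma$ is a uniform injection into $\{1,\ldots,n\}$. We may generate it as $\psi\circ\chi$, where $\psi$ is a uniform injection and $\chi$ independently exchanges each pair with probability $1/2$. Since $\chi$ is an automorphism of $\Gamma_\sigma$, the renamed graph at time $\sigma$ is $\psi(\Gamma_\sigma)$. The observed graph is obtained from this by running the duplication process, giving unused names to new vertices in a uniform order. Hence the output of the rule is independent of $\chi$ given $\psi$. Fix $\psi$ and the output. It is enough to check that for each pair, one of the two ways of assigning its names $\alpha,\beta$ forces an error.

For (a), if the rule says that $\beta$ is the parent of $\alpha$, it is wrong when $\alpha$ names $x_i$; otherwise it is wrong when $\alpha$ names $y_i$. For (b), the label given to $\alpha$ cannot be within a factor $2$ of both $x_i$ and $y_i$. For (c), let $z_i$ be the common neighbour. Then $x_iz_i\in E(G_m)$ and $y_iz_i\notin E(G_m)$, so the decision about the edge from $\alpha$ to the name of $z_i$ is wrong in one of the two cases.
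\end{proof}

\begin{lem}\label{exist} Let $K\geq1$. Almost surely, $\Gamma_t$ contains $K$ vertex-disjoint edges at some time. If $p<p_e$, then almost surely it contains, at some time, $K$ twin pairs with $K$ distinct neighbours.\end{lem}
\begin{proof}
Let $xz$ be an edge at a stopping time. With a fixed positive probability, the only births in the families of $x$ and $z$ during the next unit of time are the following. First $z$ has children $z_1,\ldots,z_K$, all joined to $x$. Then $x$ has children $x_1,\ldots,x_K$, where $x_i$ is joined to $z_j$ only for $j=i$, and is not joined to $z$. Then each $x_i$ has one child, which is joined to $z_i$. This creates $K$ disjoint edges, and if $x$ was a leaf it creates the required twin pairs. By making repeated attempts, we see that it is enough to show that infinitely many leaves are born when $p<p_e$, that is, when $p<e\ell$.

Fix $s$ and a vertex $x$ of degree $j\geq1$ in $\Gamma_s$. At time $s+r$ the family of $x$ is a random recursive tree with $e^{r+O(1)}$ vertices, so its height is $H_r=(e+o(1))r$ almost surely \cite{pittel}. Choose a deepest vertex using only the clocks of this family. All neighbours of the family lie in other families, whose clocks are independent. Given the clocks of the family, the chosen vertex therefore has expected degree $je^{pr}p^{H_r}$, which tends to $0$. So, almost surely, some birth after time $s$ has a non-isolated parent and an isolated child.

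As $s$ is arbitrary, L\'evy's extension of the Borel--Cantelli lemma gives $\sum_{v:\Delta_v\geq1}(1-p)^{\Delta_v}=\infty$. Given $\cG_v$, the vertex $v$ is born as a leaf with probability $\Delta_vp(1-p)^{\Delta_v-1}$, so the same lemma shows that infinitely many leaves are born.
\end{proof}

To turn expectations into lower bounds we need a second moment estimate. As in \cite{jordan}, the dependence is controlled by the number of paths of length two. A martingale of the kind below is also used in \cite{dey}.

\begin{lem}\label{second} For every $p$, $\E|V^+(\Gamma_t^*)|^2\leq Ch(t)^2$.\end{lem}
\begin{proof}
For $p>p_c$ this follows from $\E N_t^2\leq Ce^{2t}$ and Lemma \ref{growth}(c), so let $p\leq p_c$. Put $h_r(j)=e^r\pr_j(D_r\geq1)$, so that $h_r(0)=0$ and $0\leq h_r(j+1)-h_r(j)\leq h(r)$. The conditional expectation of $|V^+(\Gamma^*_t)|$ given the history up to time $s$ is $\sum_xh_{t-s}(d(x))$. This martingale starts at $2h(t)$, is smooth between births, and jumps by at most $2jh(t-s)$ when a vertex of degree $j$ is duplicated. The operator $\cL$ sends $j$ to $2pj$ and $j^2$ to $(2p+p^2)j^2+(2p-p^2)j$, so $\E\sum_xd(x)^2\leq Ce^{(2p+p^2)s}$ at time $s$. Hence
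$$\Var|V^+(\Gamma_t^*)|\leq C\int_0^th(t-s)^2e^{(2p+p^2)s}\,ds.$$
By Lemma \ref{growth}(b), it remains to check that $2\rho>2p+p^2$. As $\ell\geq p$, the minimum defining $\rho$ is attained in $[0,1]$. On this interval $p^\theta\geq p(1+(1-\theta)\ell)\geq p+(1-\theta)p^2$, and so $\rho\geq p+p^2$.
\end{proof}

Fix $T\geq1$. Let $J_t$ be the number of twin pairs $(x,y)$ in $\Gamma_t$ such that $\tau_x\leq t-T-1$, $\tau_y>t-1$, and $y$ is the only child of $x$ born after time $t-T-1$. These pairs are disjoint.

\begin{prop}\label{count}
\begin{enumerate}
\item For every $p$ and $t\geq T+2$, $\E J_t\geq cg(t-T-2)$.
\item For every $p$, $|V^+(\Gamma_t)|\gtrsim h(t)$ as $t\to\infty$.
\item If $p<p_c$, then $J_t\gtrsim h(t)$ as $t\to\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
A non-seed leaf at time $t-T-1$ gives a pair counted by $J_t$ with probability at least a positive constant. It is enough that, up to time $t$, its neighbour has no children and its family has exactly one birth, which happens after time $t-1$ and copies the edge. There is a non-seed leaf at time $1$ with positive probability, and (a) follows.

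For (c), let $\eta>0$, and let $\sigma$ be the first time at which there are $K$ twin pairs with distinct neighbours. Taking one edge from each pair gives $K$ independent copies of $\Gamma^*$, each started from a non-seed leaf and its neighbour. For $r\geq T+1$, consider the number of pairs counted by $J_{\sigma+r}$ in the family of one of these leaves. It is determined by the corresponding copy, and is at most $|V^+(\Gamma_r^*)|$. By Proposition \ref{leaves} and Lemma \ref{growth}(b), its mean is at least $cg(r-T-1)\geq c'h(r)$. By Lemma \ref{second} and the Paley--Zygmund inequality, it exceeds $c_1h(r)$ with probability at least $c_1$, for some $c_1>0$ not depending on $K$ or $r$. Choose $K$ with $(1-c_1)^K\leq\eta$, and then $s$ with $\pr(\sigma>s)\leq\eta$, which is possible by Lemma \ref{exist}. For $t\geq s+T+1$ we obtain
$$\pr\big(J_t\geq c_1e^{-s}h(t)\big)\geq1-2\eta.$$

Part (b) is proved in the same way, using $K$ vertex-disjoint edges and $\E|V^+(\Gamma_r^*)|=2h(r)$.
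\end{proof}

\section{Recovery of almost all edges and vertices}\label{almost}

Given $\eta\in(0,1/2)$, choose $A\geq1$ such that, with $t_\pm=\log m\pm A$, we have $t_-\leq\tau_m\leq t_+$ with probability at least $1-\eta$ for all $m$. In proving statements which hold in probability we may work on this event, as $\eta$ is arbitrary. Note that $h(t_+)\leq e^{2A}h(t_-)$.

By the Borel--Cantelli lemma, the conclusions of Proposition \ref{local} hold for all $v$ outside an almost surely finite set $F$, which we take to include the seed. Call $v\leq m$ \emph{poor} if $v\in F$ or $\Delta_v\leq(\log m)^4$. For large $m$, every $v\leq m$ which is not poor is $\eps$-correct at all times $n\geq v$.

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
Let $p\geq e^{-1}$. Each vertex of $F$ has degree $O(m^p)$ in $G_m$. By Lemma \ref{low}(c) at time $t_+$ and \eqref{edges},
\begin{equation}\label{poor}
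\frac1{|E(G_m)|}\sum_{v\text{ poor}}d_m(v)\to0\quad\text{in probability.}
\end{equation}
This proves the first half of (a). If $p\geq p_c$, Lemma \ref{low}(b) shows that the number of non-isolated poor vertices is $o(h(t_+))$ in probability. On the other hand $|V^+(G_m)|\geq|V^+(\Gamma_{t_-})|\gtrsim h(t_-)$, by Proposition \ref{count}(b). This proves the first half of (b).

Now let $p<p_c$, and take $T=2$ and $t=t_-$. The pairs $(x,y)$ counted by $J_t$ lie in $V^+(G_m)$, and satisfy $y/x\geq N_{t-1}/N_{t-3}$. This ratio tends to $e^2>4$ almost surely. By Lemma \ref{swap} and Proposition \ref{count}(c), every rule has $W_{m,n}\gtrsim h(t_-)$ and $W'_{m,n}\gtrsim h(t_-)$. Since $\E|V^+(\Gamma_{t_+})|\leq Ch(t_+)$, Markov's inequality gives $h(t_-)\gtrsim|V^+(G_m)|$, which completes (b). If $p<e^{-1}$, then Lemma \ref{growth}(c) and \eqref{edges} give $h(t_-)\gtrsim|E(G_m)|$, which completes (a).
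\end{proof}

The first formula in \eqref{rule} does not involve $p$, and in the second we may replace $p$ by $d_n(v)/d_n(\hat\pi_n(v))$. By Proposition \ref{local}, this changes $\log\hat v_n$ by $O((\log m)^{-3/2}\log n)$ when $v$ is not poor. So if $\log n=O(\log m)$, the positive halves of (a) and (b) need no knowledge of $p$.

\begin{proof}[Proof of Theorem \ref{rate}]
By Proposition \ref{local}, the similarity rule has
$$\E W_{m,n}\leq C+\E|\{v\leq m:1\leq\Delta_v\leq C\log m\}|.$$
The set on the right is independent of $\tau_m$, and $\pr(\tau_m\leq t_+)\geq1/2$. Its mean size is therefore at most $2\E|L_{t_+}|$ with $K=C\log m$, which is $O(m^\rho\log m)$ by Lemma \ref{low}(a).

For the lower bound take $T=2$ and $t=(1-\delta)\log m$, where $\delta\in(0,1)$. By Lemma \ref{swap} and Proposition \ref{count}(a), every rule has
$$2\E W_{m,n}\geq\E[J_t;N_t\leq m]\geq cg(t-4)-\E[N_t;N_t>m].$$
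For each fixed $k$, the last term is at most $m^{1-k}\E N_t^k=O(m^{1-k\delta})$, so it tends to $0$. Now use Lemma \ref{growth}(a), and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ancestor}]
Let $p\geq e^{-1}$. Young vertices of low degree may be dated wrongly, and there may be far more than $m$ of them, so we exclude them by their degree. Let $\hat E$ be the set of edges of $G_n$ with both ends in
$$\hat V=\{v:\ \hat v_n\leq m\ \text{ and }\ d_n(v)\geq(\log m)^3(n/m)^p\}.$$
Fix $\delta\in(0,1)$, and let $m$ be large, so that $F\subseteq\{1,\ldots,m\}$. Consider $v>(1+\delta)m$. If $\Delta_v\geq(\log v)^2$, then $\hat v_n>m$ by Proposition \ref{local}(b). Otherwise Proposition \ref{local}(a) gives
$$d_n(v)\leq C(\log v)^2(n/v)^p\leq C(\log m)^2(n/m)^p.$$
In both cases $v\notin\hat V$. Conversely, Proposition \ref{local}(b) shows that $\hat V$ contains every $v\leq(1-\delta)m$ which is not poor. Hence
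$$|\hat E\,\triangle\,E(G_m)|\leq|E(G_{\lfloor(1+\delta)m\rfloor})|-|E(G_{\lfloor(1-\delta)m\rfloor})|+\sum_{v\text{ poor}}d_m(v).$$
The first claim follows from \eqref{edges} and \eqref{poor} on letting $\delta\to0$.

Let $p<e^{-1}$, and take $t=t_++1$ and $T=2A+1$. The pairs counted by $J_t$ then satisfy $x\leq m<y$. Since $n/m\to\infty$, we have $N_t\leq n$ with probability tending to $1$. Lemma \ref{swap}(c), Proposition \ref{count}(c), Lemma \ref{growth}(c) and \eqref{edges} give the second claim.
\end{proof}

\section{Recovery of all but finitely many vertices}\label{finite}

It remains to prove Theorem \ref{main}(c). If $p<p_e$, let $\sigma$ be the first time at which there are $K$ disjoint twin pairs. This is finite by Lemma \ref{exist}, and on the event $N_\sigma\leq m$, Lemma \ref{swap} shows that $W_{m,n}$ dominates $\Bin(K,1/2)$. As $K$ is arbitrary, $W_{m,n}\to\infty$ in probability.

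The rest of part (c) follows from the next two propositions. They concern the event
$$\Omega=\Big\{\sum_{v:\,\Delta_v\geq1}\Delta_v^{-r}<\infty\ \text{ for some }r>0\Big\}.$$
This event does not require $\Delta_v\geq C\log v$, which is what allows us to include the critical value $p_e$.

\begin{prop}\label{summable} Let $p\geq1/2$ and $\eps>0$. Almost surely on $\Omega$, all but finitely many non-isolated vertices $v$ are $\eps$-correct at all times $n\geq v$.\end{prop}
\begin{proof}
We use the following form of the Borel--Cantelli lemma. Suppose that $\pr(H_i\mid\mathcal H_i)\leq q_i$, where the $\sigma$-fields $\mathcal H_i$ increase and $q_i$ is $\mathcal H_i$-measurable. Then almost surely on $\{\sum q_i<\infty\}$ only finitely many $H_i$ occur. Indeed, for each $M$, the expected number of $i$ such that $H_i$ occurs and $q_1+\cdots+q_i\leq M$ is at most $M$. The events $H_i$ need not be adapted.

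Take $\eps$ small, and work on $\Omega$. Throughout, $v$ ranges over vertices with $\Delta_v\geq1$, so that $\Delta_v\to\infty$. By \eqref{A}, $\mathrm A_v(\eps)$ holds for all but finitely many $v$. Write $b_w$ for the degree of $w$ at its birth, or at time $0$ for a seed vertex. Then $b_v\geq p\Delta_v/2$ for all but finitely many $v$. Consequently, for every $c>0$,
\begin{equation}\label{sums}
\sum_ve^{-c\sqrt{\Delta_v}}<\infty\qquad\text{and}\qquad\sum_{w:\,b_w\geq1}e^{-c\sqrt{b_w}}<\infty.
\end{equation}
Now $\sqrt{ij}\geq(\sqrt i+\sqrt j)/2$ for $i,j\geq1$, and $d_{v-1}(w)\geq b_w$ for $w<v$. So the bounds in Lemma \ref{mislead}(b) have a finite sum over all $v$, all $w<v$ with $b_w\geq1$ and all $w>v$ with $\Delta_w\geq1$. Ordering the pairs by their younger vertex, we conclude that only finitely many $v$ are ever misled.

Similarly, the bounds \eqref{bad} have a finite sum over all triples with $b_x\geq1$, $\Delta_y\geq1$ and $k\geq\max(b_x,p\Delta_y/2)$. Also, each fixed $y$ lies in only finitely many bad triples $(x,y,k)$. Hence there are only finitely many bad triples with $x,y$ non-isolated and $k\geq\max(b_x,b_y)$. A failure of $\mathrm P_v$ with $\eps\Delta_v\geq n_0$ produces such a triple with $k\geq\Delta_v$, so $\mathrm P_v$ fails for only finitely many $v$.

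Lemma \ref{mislead}(a) and \eqref{date} now give the result with $C\eps$ in place of $\eps$, which suffices.
\end{proof}

\begin{prop}\label{omega} If $p\geq p_e$ then $\pr(\Omega)>0$. If $p$ is sufficiently close to $1$ then $\pr(\Omega)=1$.\end{prop}
\begin{proof}
Let $p\geq p_e$, so that $p\geq e\ell$. Put $q=1/\ell$; then $q>e$ and $p^{-q}=e$. Let $\varphi(j)=j^{-q}(\log j)^{1/2}$ and $f(j)=\varphi(\max(j,K))$, where $K$ is large. For $j\geq K$, Hoeffding's inequality gives
$$\E f(\Bin(j,p))\leq\varphi(pj-j^{2/3})+e^{-2j^{1/3}}=\varphi(pj)(1+O(j^{-1/3})).$$
Using $\sqrt{1-z}\leq1-z/2-z^2/8$, we obtain
\begin{align*}
\frac{\cL f(j)}{f(j)}&\leq-pq+\frac p{2\log j}+e\Big(1-\frac\ell{\log j}\Big)^{1/2}+O(j^{-1/3})\\
&\leq-(p-e\ell)\Big(\frac1\ell-\frac1{2\log j}\Big)-\frac{e\ell^2}{8(\log j)^2}+O(j^{-1/3}).
\end{align*}
We can therefore fix $K$ so that $\cL f(j)\leq-cj^{-q-1}$ for all $j\geq K$.

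Let $\Psi_t=\sum_xf(d(x))$. With positive probability, the only births up to time $1$ are $N-1$ children of each seed vertex, and all edges are copied. On this event every degree is at least $N$, and $\Psi_1\leq n_0N\varphi(N)<\varphi(K)$ if $N>K$ is large enough. Condition on it, and let $\sigma$ be the first time after $1$ at which some vertex has degree less than $K$. Then
$$\Psi_{t\wedge\sigma}+c\int_1^{t\wedge\sigma}\sum_xd(x)^{-q-1}\,ds\qquad(t\geq1)$$
is a non-negative supermartingale. Since $\Psi_\sigma\geq\varphi(K)$ when $\sigma$ is finite, $\sigma=\infty$ with positive probability. The integral has bounded expectation, and it is the compensator of the sum of $\Delta_v^{-q-1}$ over births between times $1$ and $t\wedge\sigma$. So $\Omega$ occurs almost surely on $\{\sigma=\infty\}$.

For the second claim a first moment argument cannot work, as the expected number of leaves always diverges. We instead group vertices by a common neighbour and take a fractional power, a device used for projections of random sets by Dekking and Grimmett \cite{dg}. Let now $q=400$, and set
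$$\mu(x)=\sum_{y\sim x}d(y)^{-q},\qquad\Phi_t=\sum_x\sqrt{\mu(x)},$$
$$w_j=\Big(\frac j{j+1}\Big)^q,\qquad U_j=\E\Big(\frac j{1+\Bin(j-1,p)}\Big)^q.$$
Fix a non-isolated $x$, and write $\langle\cdot\rangle$ for the average over its neighbours $y$, with weights $d(y)^{-q}/\mu(x)$ and with $j=d(y)$.

The duplication of a vertex other than $x$ can raise the degrees of neighbours of $x$, and can give $x$ a new neighbour. Together these duplications change $\mu(x)$ at mean rate $\mu(x)\langle pU_j-p(j-1)(1-w_j)\rangle$. By concavity, they change $\sqrt{\mu(x)}$ at mean rate at most $\frac12\sqrt{\mu(x)}\langle U_j-p(j-1)(1-w_j)\rangle$.

When $x$ itself is duplicated, with child $x'$, the new values of $\mu(x)$ and $\mu(x')$ have a sum with mean $\mu(x)\langle1-p+2pw_j\rangle$. Apply $\sqrt z\leq\frac1{16}+4z$ to each of them, after dividing by the old value of $\mu(x)$. Adding the two contributions, the drift of $\Phi$ is at most
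\begin{equation}\label{drift}
\sum_x\sqrt{\mu(x)}\,\Big\langle\tfrac12U_j+4(1-p)-\tfrac78+8w_j-\tfrac p2(j-1)(1-w_j)\Big\rangle.
\end{equation}

Put $z=q/(j+1)$, so that $w_j\leq e^{-z}$. If $j<80$ then $8w_j\leq8e^{-5}<\frac18$. If $j\geq80$ then $1-w_j\geq z/(1+z)\geq z/6$, and so $(j-1)(1-w_j)>32$. For $p\geq1/2$, the last two terms in \eqref{drift} thus add up to at most $\frac18$.

Next, $\sup_jU_j\to1$ as $p\to1$. This is clear for each fixed $j$, and for large $j$ it follows from $U_j\leq(p-\delta)^{-q}+j^qe^{-2\delta^2(j-1)}$, valid for $0<\delta<p$. For $p$ close to $1$ we therefore have $\frac12U_j+4(1-p)\leq\frac58$ for all $j$, and \eqref{drift} is at most $-\Phi_t/8$.

It follows that $e^{t/8}\Phi_t$ is a non-negative supermartingale, and so is almost surely bounded. Every non-isolated vertex $y$ has $d(y)^{-q/2}\leq\Phi_t$. Hence $\Delta_v/v^{1/1600}$ is almost surely bounded away from zero on $\{v:\Delta_v\geq1\}$, and $\Omega$ occurs.
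\end{proof}

Since $p_e>1/2$, this completes the proof of Theorem \ref{main}.

\end{document}
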